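\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsrefs}
\usepackage{amsfonts,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}

\newcommand{\nfield}{\mathbf n}
\newcommand{\en}{\mathbf e_n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}

\title{Lighthouse measures and Lee--Yang denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon and Kummer showed that if the directed measure of a periodic hypersurface, in a suitable irrational direction, is a lighthouse in the sense of Meyer, then the hypersurface is cut out by an essentially Lee--Yang polynomial.

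We give a short and elementary proof, which makes no use of Fourier quasicrystals. One half of the Fourier series of the measure sums to a rational function, and its reduced denominator is the required polynomial. The argument covers immersed hypersurfaces of class $C^1$, and it yields a regular polynomial when the hypersurface is a manifold.
\end{abstract}
\maketitle

\section{Introduction}

A finitely supported measure on the circle can be recovered from one half of its Fourier series. If $\mu=\sum_a c_a\delta_{t_a}$, then
\[
\sum_{r\ge0}\widehat\mu(r)z^r=\sum_a\frac{c_a}{1-e^{-2\pi i t_a}z},\qquad |z|<1,
\]
so this half is a rational function whose poles mark the atoms. Up to sign, the other half represents the same function for $|z|>1$. In this note we carry this observation over to several variables. The natural setting is that of Meyer \cite{Meyer2023}, in which the Fourier series again has two halves. For a $\Z^n$-periodic measure $\mu$ and $k\in\Z^n$, write $\widehat\mu(k)=\int_{\R^n/\Z^n}e^{-2\pi i\langle k,x\rangle}d\mu(x)$.

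\begin{Def}[Lighthouse]
Let $C\subset\R^n$ be a proper cone and let $\mu\ge0$ be a $\Z^n$-periodic Radon measure on $\R^n$. We call $(\mu,C)$ a \emph{lighthouse} when $\supp(\mu)$ is a Lebesgue null set and $\widehat\mu$ vanishes outside $C\cup-C$.
\end{Def}

A periodic hypersurface $\Sigma$ and a vector $\ell$ determine the \emph{directed measure} $dm_\ell=|\langle\nfield,\ell\rangle|\,d\sigma$, with $\nfield$ a unit normal and $\sigma$ the surface measure. For torus zero sets of Lee--Yang polynomials and positive $\ell$, these measures are lighthouses. This goes back to Kurasov and Sarnak \cite{KS} and Meyer \cite{Meyer2023}; see \cite{AKKV}*{Theorem 4.32}. The converse is the main theorem of Alon and Kummer \cite{AK}*{Theorem 2.3}.

\medskip

\textbf{We prove the theorem of Alon and Kummer by showing that $\sum_{k\in C\cap\Z^n}\widehat m_\ell(k)z^k$ is a rational function, whose reduced denominator is essentially Lee--Yang and has $\Sigma$ as its torus zero set.}

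\medskip

The proof in \cite{AK} begins with Gaussian estimates that confine the normals of $\Sigma$ to the cone. A summation formula then shows that $\Sigma$ meets the line $\R\ell$ in a Fourier quasicrystal. A theorem of Olevskii and Ulanovskii \cite{OU} provides an exponential polynomial on that line, and results of \cites{ACV,AV} are used to return to the torus. None of these steps is needed here.

Two later preprints treat arbitrary codimension; our comparison is with the proof outlines they give. Alon and Kummer \cite{AK2} show that lighthouse submanifolds of a torus are algebraic, and verify an amoeba condition afterwards. Wei \cite{Wei} classifies Fourier quasicrystals with positive integer masses. One stage of Wei's argument is the closest precedent for ours. There, the moments along rational fibers are Laurent polynomials, their Hermitian matrices recover the complex branches of a variety, and their growth locates its amoeba. Our Lemma~\ref{lem:annihilator} rests on the same idea of polynomial moment matrices, for which we claim no novelty. It is also a relative of Kronecker's rationality criterion, as applied to slice functions in \cite{Rudin}*{Chapter 5}.

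The simplification lies in how little we ask of the moments: a single non-zero polynomial, of controlled degree, that vanishes on the support. Cancelling a common factor makes it essentially Lee--Yang (Lemma~\ref{lem:cancel}), with no growth estimate for the moments and no study of complex branches. Exceptional fibers and transversality are then both handled by Hurwitz's theorem, so that nothing about the normals has to be proved in advance.

\section{Preliminaries and results}

\subsection{Preliminaries}
We use the definitions of \cite{AK}. Put $\T=\R/\Z$. Periodic sets and measures on $\R^n$ are identified with sets and measures on $\T^n$. A closed convex cone $C\subset\R^n$ with non-empty interior is \emph{proper} if its set of \emph{positive directions}
\[
K=\{v\in\R^n\mid\langle k,v\rangle>0\text{ for all }k\in C\setminus\{0\}\}
\]
is non-empty. This set is an open convex cone. For each compact $L\subset K$ there is, by compactness, a constant $c>0$ with
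\begin{equation}\label{eq:cone}
\langle k,v\rangle\ge c\|k\|\qquad\text{for all }k\in C,\ v\in L.
\end{equation}

A \emph{periodic immersed $C^1$-hypersurface} is the image $\Sigma$ of a $C^1$-immersion $\iota\colon M\to\T^n$ of a compact $(n-1)$-manifold without boundary. The measure $m_\ell$ is the push-forward under $\iota$ of the measure $|\langle\nfield,\ell\rangle|\,d\sigma$ on $M$.

We identify a Laurent polynomial $p$ with the trigonometric polynomial
\[
P(x)=p(e^{2\pi ix_1},\ldots,e^{2\pi ix_n}),\qquad x\in\C^n.
\]
In particular, trigonometric polynomials form a unique factorization domain. We write $\Sigma(p)$ for the set of real zeros of $P$, and call $p$ \emph{regular} if $\nabla P$ has no zero on $\Sigma(p)$.

\begin{Def}[Essentially Lee--Yang]
The Laurent polynomial $p$ is \emph{essentially Lee--Yang} with respect to $K$ if $P$ has no zero in either of the tubes
\[
\Omega_+=\R^n+iK,\qquad\Omega_-=\R^n-iK.
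\]
Equivalently, $p(\exp(z))\ne0$ whenever $\Rea(z)\in K\cup-K$.
\end{Def}

Two classical facts supply the complex analysis and the algebra that we need.
\begin{enumerate}
\item[(i)] (Hurwitz) On a connected open subset of $\C^n$, a locally uniform limit of zero-free holomorphic functions is zero-free or identically zero.
\item[(ii)] If $P$ and $Q$ are coprime trigonometric polynomials, then every zero of $P$ in $\C^n$ is a limit of points at which $P=0$ and $Q\ne0$.
\end{enumerate}
For (ii), note that no irreducible factor $f$ of $p$ divides $q$. Hence $q\ne0$ on a non-empty Zariski open subset of the irreducible variety $\{f=0\}\subset(\C^*)^n$, and such a subset is dense in the Euclidean topology \cite{Mumford}*{Theorem 2.33}.

\subsection{Main result}
The following is \cite{AK}*{Theorem 2.3}, with $C^{1+\epsilon}$ relaxed to $C^1$ and with the Lee--Yang cone specified.

\begin{thm}[Alon--Kummer]\label{thm:main}
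Let $C$ be a proper cone, let $K$ be its set of positive directions, and let $\ell\in K$ have $\Q$-linearly independent entries. Suppose that $\Sigma\subset\R^n$ is a periodic immersed $C^1$-hypersurface for which $(m_\ell,C)$ is a lighthouse. Then
\[
\Sigma=\Sigma(p)
\]
for a polynomial $p$ that is essentially Lee--Yang with respect to $K$. This polynomial is regular whenever $\Sigma$ is a manifold.
\end{thm}

\subsection{Fibers and breakdown of Theorem~\ref{thm:main}}
An integral change of coordinates will allow us to assume that $K$ contains $\en=(0,\ldots,0,1)$. We write $x=(y,t)$, where $t$ is the last coordinate, and denote the fibers of a set $X\subset\T^n$ by
\[
X_y=\{t\in\T\mid(y,t)\in X\},\qquad y\in\T^{n-1}.
\]
For $n=1$, the base $\T^0$ is a point of measure one. We derive Theorem~\ref{thm:main} from two statements. The first involves neither smoothness nor the direction $\ell$.

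\begin{thm}\label{thm:fibers}
Let $(\mu,C)$ be a lighthouse with $\en\in K$, and put $X=\supp(\mu)$. Assume that $X_y$ is finite for almost every $y$, and let $d\ge0$ be the least integer for which $\{y\mid\#X_y\le d\}$ is not a null set. Then $X=\Sigma(p)$ for a polynomial $p$ that is essentially Lee--Yang with respect to $K$ and has degree at most $d$ in $z_n$. Moreover, $\#X_y=d$ for almost every $y$.
\end{thm}

The measure $m_\ell$ does not see pieces of $\Sigma$ that are parallel to $\ell$. The second statement rules these out.

\begin{thm}\label{thm:support}
Let $\Sigma$ be a periodic immersed $C^1$-hypersurface and let $\ell\in K$ have $\Q$-linearly independent entries. Assume that $\supp(m_\ell)\subset\Sigma(p)$, where $p$ is essentially Lee--Yang with respect to $K$. Then $\supp(m_\ell)=\Sigma$.
\end{thm}

\subsection{Summary and structure of the paper}
Section~\ref{sec:fibers} constructs the polynomial and proves Theorem~\ref{thm:fibers}. Section~\ref{sec:support} deduces transversality from the Lee--Yang property and proves Theorem~\ref{thm:support}. Section~\ref{sec:main} combines the two, and obtains regularity by counting roots.

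\section{Rational Fourier series and a proof of Theorem~\ref{thm:fibers}}\label{sec:fibers}

Throughout this section, $\mu$, $X$ and $d$ are as in Theorem~\ref{thm:fibers}. For a trigonometric polynomial $P$, the equation $P\mu=0$ holds exactly when $P$ vanishes on $X$.

\begin{lem}\label{lem:annihilator}
There is a non-zero trigonometric polynomial of the form $P_0(y,t)=\sum_{b=0}^d u_b(y)e^{2\pi ibt}$ with $P_0\mu=0$.
\end{lem}
\begin{proof}
Write $k=(j,r)\in\Z^{n-1}\times\Z$. By \eqref{eq:cone} with $v=\en$, we have $\widehat\mu(j,r)=0$ unless $c\|j\|\le|r|$. Therefore each
\[
s_r(y)=\sum_{j\in\Z^{n-1}}\widehat\mu(j,r)e^{2\pi i\langle j,y\rangle},\qquad r\in\Z,
\]
is a trigonometric polynomial, and $s_0$ is constant. The latter means that $\mu$ projects to a multiple of Lebesgue measure on $\T^{n-1}$. So $\mu$ disintegrates as $d\mu=d\mu_y(t)\,dy$, where, for almost every $y$, the measure $\mu_y\ge0$ has mass $s_0$ and is carried by $X_y$. Comparing Fourier coefficients in $y$ gives
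\[
\int_\T e^{-2\pi irt}\,d\mu_y(t)=s_r(y)\qquad\text{for almost every }y.
\]
Thus, for almost every $y$, the matrix $S(y)=(s_{a-b}(y))_{a,b=0}^d$ is the Gram matrix of $1,e^{2\pi it},\ldots,e^{2\pi idt}$ in $L^2(\mu_y)$.

If $\#X_y\le d$, these $d+1$ functions are linearly dependent on $X_y$. Hence the trigonometric polynomial $\det S$ vanishes on a set that is not null, and so it vanishes identically. Solving over the field of fractions and clearing denominators, we find a non-zero vector $u=(u_0,\ldots,u_d)^T$ of trigonometric polynomials in $y$ with $Su=0$. The corresponding $P_0$ satisfies
\[
\int_{\T^n}|P_0|^2\,d\mu=\int_{\T^{n-1}}u(y)^*S(y)u(y)\,dy=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cancel}
Every non-zero trigonometric polynomial $P_0$ with $P_0\mu=0$ has a divisor $P$ that satisfies $P\mu=0$ and has no zero in $\Omega_+\cup\Omega_-$.
\end{lem}
\begin{proof}
Split the Fourier series of $\mu$ as $H_+-H_-$, where
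\[
H_+(x)=\sum_{k\in\Z^n\cap C}\widehat\mu(k)e^{2\pi i\langle k,x\rangle},\qquad
H_-(x)=-\sum_{k\in\Z^n\setminus C}\widehat\mu(k)e^{2\pi i\langle k,x\rangle}.
\]
The coefficients of $H_\pm$ are bounded, and its frequencies lie in $\pm C$. By \eqref{eq:cone}, the series converges absolutely and locally uniformly on $\Omega_\pm$.

Since $P_0\mu=0$, the two series $P_0H_+$ and $P_0H_-$ have the same coefficients. Their frequencies therefore lie in $(F+C)\cap(F-C)$, where $F$ is the finite set of frequencies of $P_0$. This intersection is bounded: if $f+k=f'-k'$ with $f,f'\in F$ and $k,k'\in C$, then
\[
c\|k\|\le\langle k+k',\en\rangle=\langle f'-f,\en\rangle.
\]
So $P_0H_+$ and $P_0H_-$ are one and the same trigonometric polynomial $Q_0$.

Write $P_0=GP$ and $Q_0=GQ$ with $P$ and $Q$ coprime. As $G\neq0$ on a dense set, we may cancel it:
\begin{equation}\label{eq:rational}
PH_+=Q\quad\text{on }\Omega_+,\qquad PH_-=Q\quad\text{on }\Omega_-.
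\end{equation}
By uniqueness of Fourier coefficients on $\R^n\pm i\en$, both series $PH_\pm$ have the coefficients of $Q$. Their difference is the Fourier series of $P\mu$, so $P\mu=0$. Finally, \eqref{eq:rational} shows that $Q$ vanishes at every zero of $P$ in the open set $\Omega_+\cup\Omega_-$. By (ii), there is no such zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
Take $P_0$ from Lemma~\ref{lem:annihilator} and its divisor $P$ from Lemma~\ref{lem:cancel}. Then $p$ is essentially Lee--Yang with respect to $K$, and $X\subset\Sigma(p)$. The difference between the highest and the lowest exponent of $z_n$ is additive under multiplication. So, after multiplying by a monomial, $p$ is a polynomial of degree at most $d$ in $z_n$.

Let $y$ be real. Since $\en\in K$, the entire function $P(y,\cdot)$ has only real zeros. In particular it is not identically zero, and so it has at most $d$ zeros modulo $\Z$. Call $y$ \emph{good} if $\#X_y\ge d$. By the choice of $d$, almost every $y$ is good. For good $y$, the inclusion $X\subset\Sigma(p)$ forces $\#X_y=d$, and $X_y$ accounts for all zeros of $P(y,\cdot)$.

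Now let $(y_0,t_0)$ be a real point outside the closed set $X$. Choose a small disc $D\subset\C$ around $t_0$. For all good $y$ close to $y_0$, the function $P(y,\cdot)$ has no zero in $D$. Letting $y\to y_0$, we conclude from (i) that $P(y_0,t_0)\ne0$. Hence $X=\Sigma(p)$.
\end{proof}

\section{Tangent directions and a proof of Theorem~\ref{thm:support}}\label{sec:support}

The next lemma is the localization argument from the theory of hyperbolic polynomials \cite{ABG}; see \cite{BP} for its use with amoebas.

\begin{lem}\label{lem:tangent}
Let $p$ be essentially Lee--Yang with respect to $K$, and let $\gamma$ be a $C^1$-curve in $\Sigma(p)$. Then $\gamma'(0)\notin K$.
\end{lem}
\begin{proof}
Put $x=\gamma(0)$ and $v=\gamma'(0)$. Let $h$ be the lowest non-zero homogeneous term of the Taylor series of $P$ at $x$, and let $N$ be its degree. As $s\downarrow0$,
\[
h_s(w):=s^{-N}P(x+sw)\longrightarrow h(w)
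\]
locally uniformly on $\C^n$. No $h_s$ vanishes anywhere on $\Omega_+$, so by (i) neither does $h$. On the other hand, $h_s$ vanishes at $(\gamma(s)-x)/s$, which tends to $v$. Thus $h(iv)=i^Nh(v)=0$, and $v\notin K$.
\end{proof}

The connectedness argument below is taken from \cite{AK}*{Section 4}, with Lemma~\ref{lem:tangent} in place of the Gaussian estimates.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $U\subset M$ be the open set on which the continuous density $|\langle\nfield,\ell\rangle|$ is positive. Then $\iota(U)\subset\supp(m_\ell)\subset\Sigma$, so it suffices to show that $U=M$.

Choose $\delta>0$ such that $K$ contains the ball of radius $\delta$ around $\ell$. At each point of $U$, the vector $\ell-\langle\nfield,\ell\rangle\nfield$ is the velocity of a curve in $\iota(U)\subset\Sigma(p)$. By Lemma~\ref{lem:tangent} it lies outside $K$. Hence $|\langle\nfield,\ell\rangle|\ge\delta$ on $U$, and $U$ is closed as well as open.

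It follows that $M\setminus U$ is a compact manifold without boundary, on which $\ell$ pulls back to a continuous vector field. By Peano's existence theorem, every point $x$ of the compact set $Y=\iota(M\setminus U)$ lies on a segment $x+(-\eta,\eta)\ell\subset Y$ with $\eta>0$. So for $x\in Y$, the set $\{s\in\R\mid x+s\ell\in Y\}$ is non-empty, open and closed, and $Y$ contains the line $x+\R\ell$. This line is dense in $\T^n$, because the entries of $\ell$ are $\Q$-linearly independent. Since $Y$ is a closed null set, it must be empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The open cone $K$ contains a primitive integer vector, and some $A\in\mathrm{GL}_n(\Z)$ maps this vector to $\en$. In a chart of $M$, the density of $m_\ell$ is $|\det(\ell,\partial_1\iota,\ldots,\partial_{n-1}\iota)|$. Thus $A$ pushes $m_\ell$ forward to the $A\ell$-directed measure of $A\Sigma$, whose $k$th Fourier coefficient is therefore $\widehat m_\ell(A^Tk)$. So the hypotheses persist when $\Sigma,\ell,C,K$ are replaced by $A\Sigma,A\ell,A^{-T}C,AK$. The conclusions transfer back on replacing $P(x)$ by $P(Ax)$ and multiplying by a monomial. We may therefore assume that $\en\in K$.

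\textbf{The zero set:} Let $\pi(y,t)=y$. Then $\pi\circ\iota\colon M\to\T^{n-1}$ is a $C^1$-map between compact manifolds of the same dimension. By Sard's theorem almost every $y$ is a regular value, and so has finitely many preimages. Hence Theorem~\ref{thm:fibers} applies to $m_\ell$. It gives $\supp(m_\ell)=\Sigma(p)$, with $p$ essentially Lee--Yang with respect to $K$. By Theorem~\ref{thm:support}, $\Sigma=\Sigma(p)$.

\textbf{Regularity:} Suppose that $\Sigma$ is a manifold.\footnote{It does not matter whether this is understood in the topological or in the $C^1$ sense. If $\Sigma$ is a topological hypersurface, then each local sheet of $\iota$ is open in $\Sigma$ by invariance of domain, so $\Sigma$ is a $C^1$-submanifold.} By Lemma~\ref{lem:tangent} it is nowhere tangent to $\en$, so $\pi\colon\Sigma\to\T^{n-1}$ is a local diffeomorphism. As $\Sigma\subset\T^n$ is compact and $\T^{n-1}$ is connected, all fibers have the same number of points. By Theorem~\ref{thm:fibers} this number is $d$. Hence, for every real $y$, the non-zero polynomial
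\[
z_n\longmapsto p(e^{2\pi iy_1},\ldots,e^{2\pi iy_{n-1}},z_n)
\]
has degree at most $d$ and has $d$ distinct roots. All of its roots are therefore simple. So $\partial P/\partial t$ has no zero on $\Sigma(p)$, and $p$ is regular.
\end{proof}

\end{document}
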